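\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{RATIONAL CURVES AND UNIRATIONALITY OVER IMPERFECT FIELDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

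\begin{abstract}
Over every separably closed field of degree of imperfection $>1$, we construct a variety that has rational curves through any number of general points and yet is not unirational. It is a torsor over affine space under a rational unipotent group, and in particular a form of affine space. We also show that the unirationality problem for an arbitrary variety reduces to the problem for such a torsor, and that the latter problem is undecidable.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geometrically integral variety $X$ over a field $K$ is {\em unirational} if some affine space admits a dominant rational map to it. By polynomial interpolation, such a variety has many rational curves. To make this precise, let us call $X$ {\em $m$-connected} when there are a $K$-variety $M$, with $M(K)$ Zariski dense, and a rational map $\varepsilon\colon M \times \A^1 \dashrightarrow X$ such that
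$$M \times \A^m \dashrightarrow X^m, \hspace{.3in} (t, s_1, \dots, s_m) \mapsto (\varepsilon(t,s_1), \dots, \varepsilon(t,s_m))$$
is dominant. Over an infinite field, a unirational variety is $m$-connected for every $m$. Over an algebraically closed field, $2$-connectedness is rational connectedness, and in characteristic $0$ it implies $m$-connectedness for all $m$ \cite[Ch.\,IV, Th.\,3.9]{kollarbook}. It is a longstanding problem whether such an abundance of rational curves forces unirationality; see \cite[\S7]{kollarsimplest}. (The recent preprint \cite{maguire} claims that it does in characteristic $0$.) In positive characteristic there are several ways to prove that a variety is not unirational, as in \cite{oguisoschroer}, \cite{church}, and \cite{rosext}, but they succeed because the variety has too few rational curves. We know of no earlier example, over any field, of a variety that is $m$-connected for every $m$ and is not unirational. The main purpose of this paper is to construct one.

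An algebraic group cannot serve, since a $2$-connected group is generated by rational curves through the identity. Our starting point is nevertheless a result about groups. Achet asked whether commutative extensions of unirational groups are unirational \cite[Question 4.9]{achet}. Rosengarten showed that they are when $K$ has degree of imperfection $1$ \cite[Th.\,2.4]{rosext} (see also \cite{overkampsuzuki}), and that they need not be when $K$ contains two $p$-independent elements $\lambda, \mu$ \cite[\S3]{rosext}. Let
\begin{equation}
\label{psidef}
\Psi(\xi_0, \dots, \xi_{p-1}) := \xi_0^p - \xi_0 + \sum_{i=1}^{p-1}\lambda^i\xi_i^p, \hspace{.3in} V := \ker(\Psi) \subset \Ga^p.
\end{equation}
After a linear change of variables, $V$ is the group $V_{1,\lambda}$ of \cite{rosext}. It is isomorphic to $\R_{K(\lambda^{1/p})/K}(\Gm)/\Gm$ \cite[Ch.\,VI, Prop.\,5.3]{oesterle}, so it is rational. For $p > 2$, the counterexample \cite[Ex.\,3.5]{rosext} is the $V$-torsor over the affine line given by $\Psi(\xi) = -\lambda\mu z^p$. We allow several such equations, with arbitrary polynomials on the right. That is, we study the varieties
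\begin{equation}
\label{torsordef}
X = \{\Psi(\xi^{(1)}) = f_1(z), \; \dots, \; \Psi(\xi^{(c)}) = f_c(z)\}, \hspace{.3in} f_1, \dots, f_c \in K[z_1, \dots, z_N],
\end{equation}
which we call {\em $\Psi$-torsors}. Such an $X$ is a torsor over $\A^N$ under the rational group $V^c$. It becomes an affine space over $K(\lambda^{1/p})$, because $V$ does so as a group. When $K$ is separably closed of degree of imperfection $1$, every $\Psi$-torsor is unirational \cite[Prop.\,2.2 and proof of Prop.\,5.3]{rosext}. We will see that a second $p$-independent element changes matters completely.

In \S\ref{imitatesec} we prove that $\Psi$-torsors are universal for the unirationality problem: over any field of degree of imperfection $>1$, and for any geometrically integral variety $W$ of positive dimension, one can write down a $\Psi$-torsor which is unirational if and only if $W$ is (Theorem \ref{universal}). The construction conceals the equations of $W$ in the $f_i$, in such a way that they impose no condition on geometric points but are forced upon rational curves.

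In \S\ref{polysec} we find, for $K$ separably closed, one system of equations in $u$, $f$, and auxiliary unknowns which, for {\em every} nonconstant $u \in K(s)$, is solvable in $K(s)$ exactly when $f \in K[u]$ (Theorem \ref{polythm}). For comparison, $\mathbf{C}[s]$ is not Diophantine in $\mathbf{C}(s)$ \cite{kollardioph}, whereas Pasten and Vidaux have recently shown that polynomials are Diophantine in rational functions over a finite field \cite{pastenvidaux}; see also \cite{existdef}. The uniformity in $u$ is essential for us, because a rational curve on a variety does not come with a preferred parameter.

In \S\ref{examplesec} we combine these results to prove our main theorem: {\em over every separably closed field of degree of imperfection $>1$, there is a $\Psi$-torsor that is $m$-connected for every $m$ but is not unirational} (Theorem \ref{main}). This variety maps to the plane, and its rational curves project to the graphs of polynomials, or into vertical lines. There are enough graphs to join any number of general points, but too few to account for all of the curves coming from a unirational parametrization. The example depends on imperfection, and the maps $M \times \A^m \dashrightarrow X^m$ are inseparable. It therefore does not settle the problem over algebraically closed fields, nor its analogue for separable rational connectedness.

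Finally, in \S\ref{undecsec} we show that no algorithm decides whether a $\Psi$-torsor is unirational, either over a separably closed field of degree of imperfection $>1$ or over $\F_p(\lambda,\mu)$ (Theorem \ref{undec}).

\subsection*{Notation and Conventions}

From now on $K$ is a field of characteristic $p > 0$ with fixed $p$-independent elements $\lambda, \mu$; that is, $[K^p(\lambda,\mu):K^p] = p^2$. Such elements exist exactly when the degree of imperfection $\log_p[K:K^p]$ exceeds $1$. They remain $p$-independent in every separable extension of $K$, algebraic or not, so our results also apply to those extensions.

For a $K$-algebra $R$, we write $\Psi(R)$ for the image of $\Psi\colon R^{\oplus p} \rightarrow R$. This additive group contains $b^p - b$ for all $b \in R$, and it contains $\lambda^ib^p$ when $p \nmid i$. Consequently, if $Q$ is a power of $p$, then
\begin{equation}
\label{invisible}
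\lambda^ib^Q \in \Psi(R) \hspace{.2in} \mbox{for all $b \in R$ and all $i \in \Z$ with $Q \nmid i$}.
\end{equation}
For a polynomial $g$, we let $g^{[Q]}$ be the polynomial obtained by raising the coefficients of $g$ to the $Q$th power.

We write $F := K(s)$. A {\em place} $P$ is a closed point of $\P^1_K$, with local ring $\calO_P$ and residue field $K(P)$. For $a \in F$, we let $|a|_P := \max(0, -\ord_P(a))$ be the order of the pole of $a$ at $P$, and $(a)_\infty := \sum_P |a|_P \cdot P$ its polar divisor. Fix a $p$-basis of $K$ containing $\lambda, \mu$. Adjoining $s$ gives a $p$-basis of $F$. The corresponding partial derivatives preserve $K[s]$ and $K[1/s]$. Hence they preserve every $\calO_P$, and they lower $\ord_P$ by at most $1$. We denote the partial derivative with respect to $\lambda$ by $\partial$. The common kernel of all of the others is $F^p(\lambda)$.

\section{Torsors that imitate a given variety}
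\label{imitatesec}

In this section we attach to an arbitrary affine scheme a $\Psi$-torsor whose rational curves are governed by those of the scheme. The main point is that membership in $\Psi(F)$ can be used to force chosen coordinates of a rational function, relative to a basis of $F$ over $F^Q$, to vanish. We first bound the poles of such coordinates.

\begin{lemma}
\label{components}
Let $a = \sum_{0 \leq i,j < p} \lambda^i\mu^ja_{ij}^p$ with $a_{ij} \in F$, let $P$ be a place, and let $n := \max_{i,j}|a_{ij}|_P$. Then $|a|_P > p(n-1)$. In particular, $|a_{ij}|_P \leq |a|_P$ for all $i,j$.
\end{lemma}

\begin{proof}
We may assume that $n \geq 1$. Let $K' := K(\lambda^{1/p},\mu^{1/p})$. The ring $\calO_P \otimes_K K'$ is a local ring of $\P^1_{K'}$, so it is integrally closed. It is free over $\calO_P$ on the elements $\lambda^{i/p}\mu^{j/p}$. Let $\varpi$ be a uniformizer at $P$. If $\varpi^{p(n-1)}a$ lay in $\calO_P$, then its $p$th root $\sum \lambda^{i/p}\mu^{j/p}\varpi^{n-1}a_{ij}$ would lie in $\calO_P \otimes_K K'$. Every $\varpi^{n-1}a_{ij}$ would then lie in $\calO_P$, contrary to the definition of $n$.
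\end{proof}

In Lemmas \ref{onelevel} and \ref{alllevels}, we fix $z_1, \dots, z_N \in F$, not all in $K$, and let $\Delta \neq 0$ be the least upper bound of their polar divisors.

\begin{lemma}
\label{onelevel}
Let $a \in F$ satisfy $(a)_\infty \leq d\Delta$, and let $\nu > d+4$ be a multiple of $p$. If $z_i^{\nu}a \in \Psi(F)$ for all $i$, then $a \in F^p(\lambda)$.
\end{lemma}

\begin{proof}
Let $D$ be one of the partial derivatives other than $\partial$. We must show that $Da = 0$. The function $Da$ has no poles outside the support of $\Delta$, so it is enough to show that it vanishes at each place $P$ of this nonempty support. Let $\delta \geq 1$ be the multiplicity of $P$ in $\Delta$, choose $z = z_i$ with $|z|_P = \delta$, and write $z^\nu a = \Psi(\xi)$.

The operator $E := 1 - (\lambda\partial)^{p-1}$ fixes $F^p$, kills $\lambda^iF^p$ for $0 < i < p$, and raises pole orders by at most $p-1$. Applying it to the equation $z^\nu a = \Psi(\xi)$ gives $\xi_0^p = E(z^\nu a) + E(\xi_0)$. Therefore
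$$p|\xi_0|_P \leq \max\left((\nu+d)\delta, \; |\xi_0|_P\right) + p-1.$$
Whichever term realizes the maximum, we obtain $|\xi_0|_P \leq (\nu+d)\delta/2 + 1$. Applying $D$ to the same equation gives $z^\nu Da = -D\xi_0$. Hence
$$\ord_P(Da) \geq \nu\delta - (\nu+d)\delta/2 - 2 = (\nu - d)\delta/2 - 2 > 0. \qedhere$$
\end{proof}

For each power $Q$ of $p$, define an $F^Q$-subspace $J_Q \subset F$ by
$$J_1 := 0, \hspace{.3in} J_Q := (J_{Q/p})^p + \sum_{i=1}^{p-1}\lambda^iF^p \hspace{.15in} (Q > 1).$$

\begin{lemma}
\label{Jprops}
Let $Q \geq p^2$ be a power of $p$.
\begin{itemize}
\item[(i)] We have $J_Q \cap F^Q = 0$, and $\lambda^iF^Q \subset J_Q$ whenever $Q \nmid i$.
\item[(ii)] If $y \in F$ satisfies $\lambda^{-j}y \in J_Q$ for all $2 \leq j < Q$, then $y \in F^Q + \lambda F^Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $F$ is the direct sum of the lines $\lambda^i\beta F^Q$, where $i \in \Z/Q\Z$ and $\beta$ is a monomial, with exponents in $[0,Q)$, in the elements of the $p$-basis other than $\lambda$. Unwinding the definition, $J_Q$ is the sum of the spaces $\lambda^{ip^k}F^{p^{k+1}}$ with $0 < i < p$ and $p^k < Q$. Thus $J_Q$ is a sum of some of these lines. The line $\lambda^iF^Q$ occurs exactly when $Q \nmid i$, which proves (i). A line $\lambda^i\beta F^Q$ with $\beta \neq 1$ can occur only when $Q/p \nmid i$.

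For (ii), suppose that $y$ has a nonzero component in $\lambda^i\beta F^Q$. Then $\lambda^{i-j}\beta F^Q \subset J_Q$ for all $2 \leq j < Q$. These $j$ represent every class modulo $Q/p$, so $\beta = 1$. They also represent every class modulo $Q$ other than $0$ and $1$, so $i$ is $0$ or $1$.
\end{proof}

\begin{lemma}
\label{alllevels}
Let $a \in F$ satisfy $(a)_\infty \leq d\Delta$, let $\nu > d+4$ be a multiple of $p$, and let $Q$ be a power of $p$. If $z_i^{Q\nu}a$ and $\mu^Qz_i^{Q\nu}a$ lie in $\Psi(F)$ for all $i$, then $a \in J_Q$.
\end{lemma}

\begin{proof}
We use induction on $Q$. If $Q = 1$, then $a$ and $\mu a$ both lie in the field $F^p(\lambda)$ by Lemma \ref{onelevel}. Since $\mu$ does not, $a = 0$. If $Q > 1$, the same lemma allows us to write $a = \sum_{j=0}^{p-1}\lambda^ja_j^p$, and $(a_0)_\infty \leq d\Delta$ by Lemma \ref{components}. For any $b \in F$ we have
$$b^pa \equiv (ba_0)^p \equiv ba_0 \pmod{\Psi(F)}.$$
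Thus $a_0$ satisfies the hypotheses with $Q/p$ in place of $Q$. So $a_0 \in J_{Q/p}$, and $a \in J_Q$.
\end{proof}

We can now carry out the construction.

\begin{proposition}
\label{hide}
Let $W \subset \A^k \times \A^n$ be a closed $K$-subscheme. From equations for $W$ one can write down a $\Psi$-torsor $X$, with $X(K) \neq \emptyset$, and a surjection $\pi\colon X \rightarrow \A^k$ with the following properties.
\begin{itemize}
\item[(i)] Let $L/K$ be a separable extension. If a nonconstant point $x \in \A^k(L(s))$ lifts to $X(L(s))$, then it lifts to $W(L(s))$.
\item[(ii)] There is a morphism $\Theta\colon W \times \A^n \times V^c \rightarrow X$ over $\A^k$ which, for every geometric point $(x,w)$ of $W$, maps $\{(x,w)\} \times \A^n \times V^c$ onto the fiber $\pi^{-1}(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $W$ be defined by finitely many polynomials $g(x,w)$, all of degree $\leq e$, where $e \geq 1$. Choose a power $Q \geq p^2$ of $p$ with $Q > e$. Introduce new variables $y = (y_1, \dots, y_n)$, and let $\mathcal{A} \subset K[x,y]$ consist of the polynomials
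$$\lambda^{-j}y_i \hspace{.15in} (1 \leq i \leq n, \; 2 \leq j < Q), \hspace{.4in} g^{[Q]}(x^Q, y),$$
where $g$ runs over the equations of $W$ and powers of tuples are taken coordinatewise. These have degree $\leq d := Qe$. Choose a multiple $\nu > d+4$ of $p$. We let $X$ be the $\Psi$-torsor (\ref{torsordef}) over the affine space with coordinates $(x,y)$ whose right-hand sides are
\begin{equation}
\label{rhs}
z^{Q\nu}a \hspace{.15in} \mbox{and} \hspace{.15in} \mu^Qz^{Q\nu}a, \hspace{.3in} a \in \mathcal{A}, \; z \in \{x_1, \dots, x_k, y_1, \dots, y_n\}.
\end{equation}
It contains the origin. Let $\pi$ be the projection to $x$.

Expand $g(x, w + Tb) = g(x,w) + \sum_{i=1}^e g_i(x,w,b)T^i$, where $b = (b_1, \dots, b_n)$. Raising to the $Q$th power and replacing $T^Q$ by $\lambda$ gives the identity
\begin{equation}
\label{expand}
g^{[Q]}(x^Q, w^Q + \lambda b^Q) = g(x,w)^Q + \sum_{i=1}^e \lambda^ig_i(x,w,b)^Q.
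\end{equation}

To prove (i), we may assume that $L = K$. Given a point of $X(F)$ with $x$ nonconstant, apply Lemma \ref{alllevels}, taking the $z_i$ to be the coordinates of $(x,y)$. It shows that $a(x,y) \in J_Q$ for every $a \in \mathcal{A}$. By Lemma \ref{Jprops}(ii), we have $y = w^Q + \lambda b^Q$ for some $n$-tuples $w, b$ of elements of $F$. For each $g$, the left side of (\ref{expand}) lies in $J_Q$. So does the sum on the right, because $e < Q$. Hence $g(x,w)^Q \in J_Q \cap F^Q = 0$, and $(x,w) \in W(F)$.

To prove (ii), let $R := K[W][b_1, \dots, b_n]$, and pull the torsor $X$ back along the map
$$W \times \A^n \rightarrow \A^k \times \A^n, \hspace{.3in} (x,w,b) \mapsto (x, w^Q + \lambda b^Q).$$
Each $a \in \mathcal{A}$ becomes a sum of terms $\lambda^ir^Q$ with $r \in R$ and $Q \nmid i$. This is clear for $\lambda^{-j}y_i$, and it follows from (\ref{expand}) for the others. The polynomials (\ref{rhs}) then have the same form, so they lie in $\Psi(R)$ by (\ref{invisible}). The pulled back $V^c$-torsor is therefore trivial, and a trivialization gives $\Theta$. For fixed $w$, the map $b \mapsto w^Q + \lambda b^Q$ is surjective on geometric points, which yields the last assertion.
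\end{proof}

Here is the main result of this section.

\begin{theorem}
\label{universal}
\leavevmode
\begin{itemize}
\item[(i)] Let $W$ and $X$ be as in Proposition $\ref{hide}$, with $k \geq 1$, and let $L/K$ be separable. Then $X_L$ is unirational if and only if, for some $l$, there is a rational map $\A^l_L \dashrightarrow W_L$ whose composition with $W_L \rightarrow \A^k_L$ is dominant.
\item[(ii)] For every geometrically integral $K$-variety $W$ of positive dimension, there is a $\Psi$-torsor $X$ such that, for every separable extension $L/K$, $X_L$ is unirational if and only if $W_L$ is.
\end{itemize}
\end{theorem}

\begin{proof}
Given a rational map as in (i), composing with $\Theta$ gives a rational map $\A^l \times \A^n \times V^c \dashrightarrow X$ over $L$. Its image contains the preimage of a dense open subset of $\A^k$, so it is dominant, and its source is rational. Conversely, a dominant map $\A^l_L \dashrightarrow X_L$ is a point of $X$ over $L(s_1, \dots, s_l)$ at which $x_1, \dots, x_k$ are algebraically independent over $L$. The fields $L_i := L(s_j : j \neq i)$ have intersection $L$, so $x_1 \notin L_i$ for some $i$. Proposition \ref{hide}(i), applied to $L_i(s_i)$, lifts $x$ to $W(L(s_1, \dots, s_l))$. This proves (i).

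For (ii), shrink $W$ so that it is affine, and embed it in $\A^k \times \A^n$ with $k = \dim(W)$ and $W \rightarrow \A^k$ dominant. A rational map to $W_L$ is then dominant if and only if its composition with the projection is, so (i) applies.
\end{proof}

\begin{example}
Unirationality of algebraic groups descends through separable extensions \cite[Th.\,1.6]{rosrigidity}. Unirationality of $\Psi$-torsors does not. Indeed, let $L \neq K$ be a finite separable extension, and apply Theorem \ref{universal}(i) to $W = \A^1 \times \mathrm{Spec}(L) \rightarrow \A^1$. The resulting $X$ has a $K$-point and is unirational over $L$. It is not unirational over $K$, because $L$ does not embed over $K$ in a purely transcendental extension.
\end{example}

\section{Recognizing polynomials}
\label{polysec}

In this section we find equations which express that one rational function is a polynomial in another. We need two auxiliary relations: one comparing polar divisors, and one recognizing powers of Frobenius. The first rests on the following bound, which plays the role of the computation in \cite[Ex.\,3.5]{rosext}.

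\begin{lemma}
\label{polebound}
If $a \in \Psi(F) \cap \mu F^p(\lambda)$, then $|a|_P \leq p$ at every place $P$.
\end{lemma}

\begin{proof}
Write $a = \Psi(\xi) = \mu\sum_{i=0}^{p-1}\lambda^ia_i^p$, so that
$$\xi_0 = \sum_{i=0}^{p-1}\lambda^i\xi_i^p - \mu\sum_{i=0}^{p-1}\lambda^ia_i^p.$$
Let $n$ be the largest pole order at $P$ among the $\xi_i$ and $a_i$. Lemma \ref{components} gives $n \geq |\xi_0|_P > p(n-1)$. Hence $n \leq 1$, and $|a|_P \leq p$.
\end{proof}

For $h, w \in F$, we write $h \preceq w$ when the equation
\begin{equation}
\label{domeqn}
(w^{p^2} + \lambda)\Psi(\xi) = \lambda\mu h^{p^2}
\end{equation}
has a solution $\xi \in F^{\oplus p}$. Note that $w^{p^2} + \lambda \neq 0$. Although we will not use this, solvability amounts to the splitting of a cyclic algebra. The use of such conditions to control poles goes back to J.\,Robinson and Rumely; see \cite{rumely}.

\begin{proposition}
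\label{domination}
If $h \preceq w$, then $(h)_\infty \leq (w)_\infty$. The converse holds when $K$ is separably closed.
\end{proposition}

\begin{proof}
Let $\omega := w^p$, $\theta := \omega^p + \lambda$, and $a := \lambda\mu h^{p^2}/\theta$. Then $a \in \mu F^p(\lambda)$, and $h \preceq w$ means that $a \in \Psi(F)$. If $|h|_P > |w|_P$ for some $P$, then $|a|_P \geq p^2(|h|_P - |w|_P) > p$. So $a \notin \Psi(F)$ by Lemma \ref{polebound}.

Now suppose that $K$ is separably closed and that $(h)_\infty \leq (w)_\infty$. We first observe that
\begin{equation}
\label{tame}
\lambda(b^p - b)/\theta \in \Psi(F) \hspace{.2in} \mbox{for all } b \in F.
\end{equation}
Indeed, take $\xi_0 := \lambda b/\theta$ and $\xi_i := \binom{p-1}{i-1}\omega^{p-i}b/\theta$ for $0 < i < p$. By the binomial theorem,
$$\sum_{i=0}^{p-1}\lambda^i\xi_i^p = (b/\theta)^p\lambda(\omega^p + \lambda)^{p-1} = \lambda b^p/\theta,$$
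and subtracting $\xi_0$ proves (\ref{tame}).

By our hypothesis on poles, $a$ is regular away from the zeros of $\theta$. At a zero $P$ of $\theta$, the function $w$ is regular, hence so is $h$. The field $K(P)$ is separably closed, so Hensel's lemma provides $b \in \calO_P$ with $\mu h^{p^2} \equiv b^p - b \pmod{\theta\calO_P}$. By (\ref{tame}), there is then $\xi_P \in F^{\oplus p}$ with $a - \Psi(\xi_P) \in \calO_P$.

Polar parts on $\P^1$ may be prescribed freely. So we may choose $\xi \in F^{\oplus p}$ that is regular away from the zeros of $\theta$ and such that $\xi - \xi_P$ is regular at each zero $P$. Since $\Psi$ is additive, $a - \Psi(\xi)$ has no poles, and therefore lies in $K$. Every element of $K$ has the form $b^p - b$, so $a \in \Psi(F)$.
\end{proof}

For the rest of this section, let $q := p^4$ and assume that $\F_q \subset K$. For $u,v \in F$, we write $\Fr(u,v)$ when there are elements $\zeta_c \in F$ such that
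\begin{equation}
\label{freqn}
v - c = (u-c)\zeta_c^{q-1} \hspace{.2in} \mbox{for all } c \in \F_q.
\end{equation}
If $Q > 1$ is a power of $q$, then $\Fr(u,u^Q)$ holds for every $u$, with $\zeta_c = (u-c)^{(Q-1)/(q-1)}$. The next two lemmas are variants of known results. Diophantine definitions of Frobenius powers originate with Pheidas \cite{pheidas}, and Pasten \cite{pasten} gave one in odd characteristic, similar to (\ref{freqn}), that is uniform in $u$. We include proofs of the versions that we need. Fractional powers are taken in the perfect closure of $F$.

\begin{lemma}
\label{frob}
If $u \notin K$ and $\Fr(u,v)$ holds, then $v = u^Q$ for some $Q \in q^{\Z}$.
\end{lemma}

\begin{proof}
We work in $\overline{K}(s)$. Write $u = u_0^{p^\alpha}$ with $u_0$ separable of degree $d_u$. Let $S_u$ be the set of points at which $u_0$ is unramified and takes a value in $\F_q$. By the Riemann--Hurwitz formula, the ramification indices of the ramified points of $u_0$ sum to at most $2(2d_u - 2)$. Hence $\# S_u > (q-4)d_u$. If $P \in S_u$ and $c := u(P)$, then $\ord_P(u-c) = p^\alpha$ is not divisible by $q-1$.

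If $v$ were constant, then (\ref{freqn}) would force $u(P) = v$ for all $P \in S_u$. This is impossible, since $\#S_u > d_u$. So $v$ is nonconstant, all $\zeta_c$ are nonzero, and (\ref{freqn}) is symmetric in $u$ and $v$. Write $v = v_0^{p^\beta}$, and define $d_v$ and $S_v$ in the same way.

Let $P \in S_u$ and $c := u(P)$. By (\ref{freqn}), $\ord_P(v-c)$ is not divisible by $q-1$, while $\ord_P(v-c')$ is divisible by $q-1$ for $c' \in \F_q - \{c\}$. These orders would be equal if $v$ had a pole at $P$, so $v(P) = c$. By symmetry, $u$ and $v$ agree, with values in $\F_q$, on all of $S_u \cup S_v$.

Choose $0 \leq j < 4$ with $j \equiv \alpha - \beta \pmod{4}$, and let $d := \max(d_u,d_v)$. The function $u_0^{p^j} - v_0$ vanishes on $S_u \cup S_v$, a set of more than $(q-4)d$ points. Its degree is at most $(p^3+1)d \leq (q-4)d$, so it is zero. Since $v_0$ is separable, $j = 0$. Thus $v_0 = u_0$ and $\alpha \equiv \beta \pmod{4}$.
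\end{proof}

\begin{lemma}
\label{sameexp}
Let $u \in F - K$ and $v = u^Q$, where $Q$ is a power of $q$. Let $f,g \in F$ with $f \neq 0$. If $\Fr(f\cdot(u-c), \, g\cdot(v-c))$ holds for all $c \in \F_q$, then $g = f^Q$.
\end{lemma}

\begin{proof}
The product $f\cdot(u-c)$ is constant for at most one $c$. Choose three other values $c_1,c_2,c_3$. Since $v - c_i = (u-c_i)^Q$, Lemma \ref{frob} gives $Q_i \in q^{\Z}$ with $g = f^{Q_i}(u-c_i)^{Q_i - Q}$. We are done if some $Q_i$ equals $Q$, so suppose that none does. For $i \neq j$ we have
$$f^{Q_i - Q_j} = (u-c_i)^{Q - Q_i}(u-c_j)^{Q_j - Q}.$$
Let $P$ be a zero of $u - c_1$. Taking $(i,j) = (1,2)$ shows that $\ord_P(f) \neq 0$. For $(i,j) = (2,3)$, the right side is nonconstant, so $Q_2 \neq Q_3$. It is also a unit at $P$, so $\ord_P(f) = 0$. This is a contradiction.
\end{proof}

We now come to the main result of this section. The idea is that a polynomial of degree $< Q$ over $K$ is determined by its value at $\lambda^{1/Q}$, and the $Q$th power of this value is a single element of $K$.

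\begin{theorem}
\label{polythm}
There is a closed subscheme $\calP \subset \A^2 \times \A^n$, defined over $\F_q(\lambda,\mu)$ and independent of $K$, with the following property. Let $u \in F - K$ and $f \in F$. If $(u,f)$ lifts to $\calP(F)$, then $f \in K[u]$. The converse holds when $K$ is separably closed.
\end{theorem}

\begin{proof}
Introduce unknowns $v,g,h,\gamma$, and consider the following conditions:
\begin{itemize}
\item[(a)] $\Fr(u,v)$ and $u^2 \preceq v$;
\item[(b)] $\Fr(f\cdot(u-c), \, g\cdot(v-c))$ for all $c \in \F_q$;
\item[(c)] $f \preceq v$, $\; h \preceq g$, and $\gamma \preceq 0$;
\item[(d)] $g - \gamma = (v - \lambda)h$.
\end{itemize}
We define $\calP$ by writing out each occurrence of $\preceq$ and $\Fr$ as the equations (\ref{domeqn}) and (\ref{freqn}), with new unknowns each time.

Suppose first that $K$ is separably closed and that $f = \phi(u)$ with $\phi \in K[T]$. Choose a power $Q \geq \max(2, \deg(\phi))$ of $q$, and set
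$$v := u^Q, \hspace{.25in} g := f^Q = \phi^{[Q]}(v), \hspace{.25in} \gamma := \phi^{[Q]}(\lambda), \hspace{.25in} h := (g-\gamma)/(v-\lambda).$$
Then $h$ is zero or is a polynomial in $v$ of smaller degree than $g$. So all of the conditions hold, by Proposition \ref{domination}.

Conversely, let $K$ be arbitrary and suppose that the conditions hold. We may assume that $f \neq 0$. By (a), Lemma \ref{frob}, and Proposition \ref{domination}, we have $v = u^Q$ for a power $Q > 1$ of $q$. By (b) and Lemma \ref{sameexp}, $g = f^Q$. By (c), we have $\gamma \in K$ and $(f)_\infty \leq Q\cdot(u)_\infty$, and every pole of $h$ is a pole of $u$.

Let $P$ be a zero of the nonconstant function $u^Q - \lambda$. It is a simple zero, because $\partial(u^Q - \lambda) = -1$. The functions $f$ and $h$ are regular at $P$, so (d) gives
$$u(P)^Q = \lambda, \hspace{.3in} f(P)^Q = \gamma.$$
Thus $K(P)$ contains $K' := K(\lambda^{1/Q}, \gamma^{1/Q})$. The residue field $K(P)$ is generated over $K$ by one element, and by Steinitz's criterion the same is then true of its subextension $K'$. Since $K'^Q \subset K$, it follows that $[K':K] \leq Q$. But $K(\lambda^{1/Q})$ already has degree $Q$. Therefore $\gamma^{1/Q} = \phi(\lambda^{1/Q})$ for a unique $\phi \in K[T]$ of degree $< Q$.

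This $\phi$ does not depend on $P$, so $f - \phi(u)$ vanishes at every zero of $u^Q - \lambda$. The quotient
$$\frac{f - \phi(u)}{u^Q - \lambda}$$
is regular at these zeros, since they are simple. It is regular everywhere else, since $(f)_\infty \leq Q\cdot(u)_\infty$ and $\deg(\phi) < Q$. So it lies in $K$, and $f \in K[u]$.
\end{proof}

\section{A variety with many rational curves that is not unirational}
\label{examplesec}

In this section we apply the construction of \S\ref{imitatesec} to the scheme $\calP$. We first check that graphs of polynomials cannot account for all of the curves coming from a parametrization of the plane.

\begin{lemma}
\label{notgraph}
Let $L$ be a field, let $U \subset \A^l_L$ be a dense open subscheme, and let $(u,f)\colon U \rightarrow \A^2_L$ be dominant. Then there are a purely transcendental extension $L'/L$ and a point $\kappa \in U(L'(s))$ such that $u(\kappa) \notin L'$ and $f(\kappa) \notin L'[u(\kappa)]$.
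\end{lemma}

\begin{proof}
By dominance, there are $a_0,a_1,a_2 \in U(\overline{L})$ with $u(a_0) = u(a_1) \neq u(a_2)$ and $f(a_0) \neq f(a_1)$. Choose a polynomial map $\kappa_0\colon \A^1 \rightarrow \A^l$ over $\overline{L}$, of degree $\leq 2$, whose image contains these points. Along $\kappa_0$, the function $u$ is nonconstant and $f$ is not a polynomial in $u$. So for every $e$, the functions $f, 1, u, \dots, u^e$ are linearly independent along $\kappa_0$.

This independence is witnessed by the nonvanishing of the determinant of their values at some $e+2$ points of $\A^1(\overline{L})$, which is an open condition on the coefficients of $\kappa_0$. It therefore also holds, for every $e$, along the polynomial map $\kappa$ of degree $2$ whose coefficients are independent indeterminates. We take $L'$ to be the field generated over $L$ by these indeterminates.
\end{proof}

We are now ready to prove our main theorem.

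\begin{theorem}
\label{main}
Let $K$ be a separably closed field of degree of imperfection $>1$. There is a $\Psi$-torsor $X$ over $K$ such that
\begin{itemize}
\item[(i)] $X$ is $m$-connected for every $m \geq 1$;
\item[(ii)] $X$ is not unirational over $K$, nor over any separable extension of $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi\colon X \rightarrow \A^2$ be the $\Psi$-torsor attached by Proposition \ref{hide} to the scheme $\calP$ of Theorem \ref{polythm}.

We begin with (ii). Suppose that $X_L$ is unirational, with $L/K$ separable. By Theorem \ref{universal}(i), there is a morphism $U \rightarrow \calP_L$ from a dense open subscheme of an affine space such that $(u,f)\colon U \rightarrow \A^2_L$ is dominant. Lemma \ref{notgraph} then produces a point of $\calP(L'(s))$ with $u \notin L'$ and $f \notin L'[u]$. Since $L'/K$ is separable, this contradicts Theorem \ref{polythm}.

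We turn to (i). Let $c_0, \dots, c_{m-1}$ be indeterminates, and apply the converse part of Theorem \ref{polythm} over the separable closure of $K(c_0, \dots, c_{m-1})$. It shows that the pair
$$(u,f) = (s, \; c_0 + c_1s + \dots + c_{m-1}s^{m-1})$$
lifts to $\calP(K_0(s))$ for some finite separable extension $K_0$ of $K(c_0, \dots, c_{m-1})$. Let $M_0$ be a smooth connected $K$-variety with function field $K_0$, so that the lift is a rational map $\varphi\colon M_0 \times \A^1 \dashrightarrow \calP$. By Lagrange interpolation, the induced map
\begin{equation}
\label{interp}
M_0 \times \A^m \dashrightarrow \calP^m \longrightarrow (\A^2)^m
\end{equation}
is dominant.

Fix a birational identification of $\A^n \times V^c$ with an affine space $\A^l$, and let $B$ be the affine space of polynomial maps $\kappa\colon \A^1 \rightarrow \A^l$ of degree $< m$. The variety $M := M_0 \times B$ is smooth and $K$ is separably closed, so $M(K)$ is dense. With $\Theta$ as in Proposition \ref{hide}(ii), define
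$$\varepsilon\colon M \times \A^1 \dashrightarrow X, \hspace{.3in} (t, \kappa, s) \mapsto \Theta(\varphi(t,s), \kappa(s)).$$
Let $Y \subset X^m$ be the closure of the image of the induced map $M \times \A^m \dashrightarrow X^m$.

Consider a geometric point $(t, s_1, \dots, s_m)$ of $M_0 \times \A^m$ such that the $s_j$ are distinct and each $\varphi(t,s_j)$ is defined. Let $(x_1, \dots, x_m)$ be its image under (\ref{interp}). As $\kappa$ varies, $(\kappa(s_1), \dots, \kappa(s_m))$ takes every value in $(\A^l)^m$. By Proposition \ref{hide}(ii), it follows that $Y$ contains $\pi^{-1}(x_1) \times \dots \times \pi^{-1}(x_m)$. Since (\ref{interp}) is dominant, $Y$ contains the preimage of a dense open subset of $(\A^2)^m$. As $X^m$ is irreducible, $Y = X^m$.
\end{proof}

\begin{remark}
Polynomials of bounded degree form an affine space, so one may wonder why their graphs do not yield a parametrization of $X$. The reason is that lifting them to $\calP$ requires the cover $M_0$ of that space. Already the condition $\gamma \preceq 0$ is the equation $\Psi(\xi) = \mu\gamma^{p^2}$. It is solvable for each $\gamma \in K$, but by Proposition \ref{domination} it has no rational family of solutions in which $\gamma$ varies. This is the phenomenon of \cite[Ex.\,3.5]{rosext}. There it deprives a group of rational curves, while here it acts on the spaces that parametrize the rational curves of $X$.
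\end{remark}

\section{Undecidability}
\label{undecsec}

In this final section we show that there can be no effective criterion for the unirationality of a $\Psi$-torsor. We use two forms of Hilbert's tenth problem. Denef proved that, for any integral domain $R$ of characteristic $p$, no algorithm decides whether a system of polynomial equations with coefficients in $\F_p[T]$ has a solution in $R[T]$ \cite{denef}. Pheidas (for $p > 2$) and Videla (for $p = 2$) proved that no algorithm decides whether such a system has a solution in $\F_p(T)$ \cite{pheidas}, \cite{videla}.

\begin{theorem}
\label{undec}
In each of the following cases, there is no algorithm that takes as input polynomials $f_1, \dots, f_c$ and decides whether the $\Psi$-torsor $(\ref{torsordef})$ is unirational over $K$.
\begin{itemize}
\item[(i)] $K$ is separably closed of degree of imperfection $>1$, and the $f_i$ have coefficients in $\F_{p^4}(\lambda,\mu)$.
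\item[(ii)] $K = \F_p(\lambda,\mu)$, and the $f_i$ have coefficients in $K$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), let $\Sigma$ be a system of equations $G(T, Y_1, \dots, Y_r) = 0$ over $\F_p$. Form the $r$-fold fiber product of $\calP$ over the $u$-line, and let $Y_j$ denote the coordinate $f$ of the $j$th factor. Let $W$ be the closed subscheme defined by the equations $G(u, Y_1, \dots, Y_r) = 0$, and let $X$ be the $\Psi$-torsor attached to $u\colon W \rightarrow \A^1$. The equations of $X$ are computable from $\Sigma$. By Denef's theorem, it is enough to show that $X$ is unirational if and only if $\Sigma$ has a solution in $K[T]$.

By Theorem \ref{polythm}, a solution gives a point of $W(K(s))$ with $u = s$, and then $X$ is unirational by Theorem \ref{universal}(i). Conversely, if $X$ is unirational, then the latter theorem gives a point of $W(K(s_1, \dots, s_l))$ with $u \notin K$. After reordering the variables, $u \notin L := K(s_1, \dots, s_{l-1})$. Theorem \ref{polythm}, applied over $L$, shows that every $Y_j$ lies in $L[u]$. So $\Sigma$ has a solution in $L[T]$. Since $K$ is infinite, we may specialize $s_1, \dots, s_{l-1}$ to obtain a solution in $K[T]$.

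For (ii), let $Z$ be an affine scheme of finite type over $\F_p(\lambda)$, and let $X$ be the $\Psi$-torsor attached to $\A^1 \times Z_K \rightarrow \A^1$. By Theorem \ref{universal}(i), $X$ is unirational if and only if $Z$ has a point over some $K(s_1, \dots, s_l)$. These fields are purely transcendental over the infinite field $\F_p(\lambda)$, so this happens if and only if $Z(\F_p(\lambda)) \neq \emptyset$. The theorem of Pheidas and Videla completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achet} R.\,Achet, {\em Picard group of unipotent groups, restricted Picard functor}, preprint, 2019.

\bibitem{church} B.\,Church, {\em Obstructions to unirationality for product-quotient surfaces over $\overline{\mathbf{F}}_p$}, arXiv:2508.14876.

\bibitem{denef} J.\,Denef, {\em The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979, 131--145.

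\bibitem{existdef} {\em Existential definability in $\mathbb{F}_p(t)$}, arXiv:2612.11560.

\bibitem{kollarbook} J.\,Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{kollarsimplest} J.\,Koll\'ar, {\em Which are the simplest algebraic varieties?}, Bull.\ Amer.\ Math.\ Soc.\ 38 (2001), 409--433.

\bibitem{kollardioph} J.\,Koll\'ar, {\em Diophantine subsets of function fields of curves}, Algebra Number Theory 2 (2008), 299--311.

\bibitem{maguire} S.\,Maguire, {\em Unirationality is the same thing as rational connectedness in characteristic zero}, arXiv:2608.03255.

\bibitem{oesterle} J.\,Oesterl\'e, {\em Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent.\ Math.\ 78 (1984), 13--88.

\bibitem{oguisoschroer} K.\,Oguiso and S.\,Schr\"oer, {\em Unirationality and geometric unirationality for hypersurfaces in positive characteristics}, arXiv:2002.09228.

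\bibitem{overkampsuzuki} O.\,Overkamp and T.\,Suzuki, {\em Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.

\bibitem{pasten} H.\,Pasten, {\em Definability of Frobenius orbits and a result on rational distance sets}, Monatsh.\ Math.\ 182 (2017), 99--126.

\bibitem{pastenvidaux} H.\,Pasten and X.\,Vidaux, {\em Diophantine sets over global function fields}, arXiv:2611.31218.

\bibitem{pheidas} T.\,Pheidas, {\em Hilbert's tenth problem for fields of rational functions over finite fields}, Invent.\ Math.\ 103 (1991), 1--8.

\bibitem{rosrigidity} Z.\,Rosengarten, {\em Rigidity and unirational groups}, arXiv:2307.04649.

\bibitem{rosext} Z.\,Rosengarten, {\em Extensions of unirational groups}, arXiv:2510.00391.

\bibitem{rumely} R.\,Rumely, {\em Undecidability and definability for the theory of global fields}, Trans.\ Amer.\ Math.\ Soc.\ 262 (1980), 195--217.

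\bibitem{videla} C.\,Videla, {\em Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc.\ Amer.\ Math.\ Soc.\ 120 (1994), 249--253.

\end{thebibliography}

\end{document}
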